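\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks[4]
\newcommand{\nn}{\nonumber\\}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GA}{G_{\mathrm{A}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\huge\textsc{Nonperturbative Error Bounds for Adaptive\\ \vspace{2mm}Thouless-Anderson-Palmer Free Energy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsubsection*{abstract:}
The adaptive Thouless-Anderson-Palmer (TAP) free energy is designed for a single given interaction matrix, but its derivations do not control the neglected terms. We bound its error for every finite Ising model whose interaction matrix has a spectral width smaller than the temperature, at arbitrary external fields and magnetizations. The bound is a size-independent constant times the sum of the $p$-th powers, $p>2$, of the off-diagonal correlations predicted by the approximation itself. It also controls the errors in the magnetizations and susceptibilities. When the width is below $2/5$ of the temperature, we obtain the optimal exponent $p=3$. At zero field and sufficiently high temperature, we prove matching upper and lower bounds with exponent $4$. They give a necessary and sufficient condition for the approximation to be asymptotically exact.

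\section{Introduction}

The adaptive Thouless-Anderson-Palmer (TAP) method computes the Onsager reaction term from the given interaction matrix, without reference to a random ensemble~\cite{OWa,OWb}. Three kinds of argument support the adaptive TAP free energy (ATAPFE).

Arguments of the first kind (i) are perturbative. Yasuda, Takahashi, and Tanaka~\cite{YTT} obtained the ATAPFE by truncating the Hessian matrix of the Gibbs free energy at first order in the inverse temperature $\beta$. Diagrammatic resummations are given in Refs.\cite{PP,Maillard,Kuhn}, and a formal series of corrections in powers of the off-diagonal correlations is given in Ref.\cite{OPW}. These works do not bound the remainder.

Arguments of the second kind (ii) are rigorous and use random interactions. For orthogonally invariant matrices, the limiting free energy~\cite{BS,FW} and the TAP equation~\cite{FLS} were proved at sufficiently high temperature. Fan, Misiakiewicz, Wang, and Wen~\cite{FMWW} extended the formula for the free energy to $\|\beta\bm{J}\|<1/2$. A recent preprint~\cite{OpenAI} states a variational formula for the limit at all temperatures.

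Arguments of the third kind (iii) treat limits of deterministic sequences. Ref.\cite{FMWW}, which is the work closest to ours, covers a class of delocalized matrices at zero field; with a field, it requires conjugation by random signs. Montanari and Ren~\cite{MR} showed that, for sparse graphs under a spectral width condition, the free energy density is determined by the local structure of the graph.

In this paper, we bound the error of the ATAPFE for an individual finite model, assuming only $\beta[\lambda_{\max}(\bm{J})-\lambda_{\min}(\bm{J})]<1$. The bound holds for the whole Gibbs free energy, and it is evaluated from the output of the adaptive TAP method. It requires no randomness, limiting spectrum, homogeneity, or sparsity, and no condition on the fields. To our knowledge, no such bound was known. It replaces the truncation in (i) by an inequality, gives polynomial error rates for models of the types in (ii) and (iii), and has a converse at zero field and sufficiently high temperature.

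\section{Gibbs Free Energy and Adaptive TAP Free Energy}\label{sec:setup}

We absorb $\beta$ into the parameters and consider $P(\bm{x})=\exp[\bm{h}^\T\bm{x}+\bm{x}^\T\bm{J}\bm{x}/2]/Z$ on $\{+1,-1\}^n$, where $\bm{J}$ is symmetric with zero diagonal. For $\bm{m}\in(-1,1)^n$, the Gibbs free energy is
\begin{align}
G(\bm{m}):=-\bm{h}^\T\bm{m}+\max_{\bm{\eta}}\Big\{\bm{\eta}^\T\bm{m}-\ln\sum_{\bm{x}}\exp[\bm{\eta}^\T\bm{x}+\bm{x}^\T\bm{J}\bm{x}/2]\Big\}.
\label{eq:G}
\end{align}
Its minimum, $-\ln Z$, is attained at the true magnetization $\bm{m}^*$. Below, $\bm{\eta}$ denotes the maximizer, and $\bm{x}$ is drawn from the Ising model with fields $\bm{\eta}$. Thus $\bm{x}$ has mean $\bm{m}$. Its covariance is the susceptibility matrix $\bm{\chi}$, and the Hessian matrix of $G$ is $\bm{H}=\bm{\chi}^{-1}$.

Let $\sigma_i^2:=1-m_i^2$ and $\bm{D}:=\diag(\sigma_i^2)$. Let $G_0(\bm{m})$ be minus the entropy of independent spins with mean $\bm{m}$, and put $G_{\mathrm{MF}}:=G_0-\bm{h}^\T\bm{m}-\bm{m}^\T\bm{J}\bm{m}/2$. We write $G=G_{\mathrm{MF}}-\Phi(\bm{J})$. The ATAPFE is $\GA:=G_{\mathrm{MF}}-\Psi(\bm{J})$, where
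\begin{align}
\Psi(\bm{J}):=\frac12\max\big\{\Tr(\bm{J}\bm{C})+\ln\det(\bm{D}^{-1}\bm{C}) \;\big|\; \bm{C}\succ0,\ C_{ii}=\sigma_i^2\ \forall i\big\}.
\label{eq:Psi}
\end{align}
The expression in Refs.\cite{OWb,YTT} is the Lagrange dual of Eq.(\ref{eq:Psi}). By strict concavity, the maximizer $\bm{C}$ is the unique feasible matrix for which $\bm{C}^{-1}+\bm{J}$ is diagonal. It is the adaptive TAP estimate of $\bm{\chi}$. The envelope theorem gives
\begin{align}
\partial\GA/\partial m_i=\tanh^{-1}m_i-h_i-(\bm{J}\bm{m})_i+m_i(\bm{J}\bm{C})_{ii}/\sigma_i^2,
\label{eq:gradA}
\end{align}
and $\nabla\GA=\bm{0}$ is the adaptive TAP equation.

We define three symmetric matrices with zero diagonal by
\begin{align*}
\bm{\chi}=\bm{D}+\bm{D}\bm{\Xi}\bm{D},\qquad \bm{C}=\bm{D}+\bm{D}\bm{\Gamma}\bm{D},\qquad S_{ij}:=H_{ij}+J_{ij}\quad(i\ne j).
\end{align*}
For such matrices, and for vectors, we use
\begin{align*}
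(\bm{M},\bm{M}'):=\sum_{i,j}\sigma_i^2\sigma_j^2M_{ij}M'_{ij},\qquad
[\bm{M}]_q^q:=\sum_{i,j}\sigma_i^2\sigma_j^2|M_{ij}|^q,\qquad
[\bm{b}]_q^q:=\sum_j\sigma_j^2|b_j|^q .
\end{align*}
The Euclidean, operator, and Frobenius norms are $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_{\mathrm F}$. Note that $\|\bm{\chi}-\bm{C}\|_{\mathrm F}\le[\bm{\Xi}-\bm{\Gamma}]_2$. The error will be measured by
\begin{align}
\ep_q:=[\bm{\Gamma}]_q^q\le\sum_{i\ne j}|\Gamma_{ij}|^q,
\end{align}
which is computed from $\bm{C}$ alone.

For $0<\rho<1$, let $\W_\rho$ be the set of $\bm{J}$ that are the off-diagonal part of some matrix $\bm{K}$ with $0\prec\bm{K}\preceq\rho\bm{I}$. This set is convex, is preserved by the deletion of a spin, and contains every $\bm{J}$ with $\lambda_{\max}-\lambda_{\min}<\rho$. The notation $a\lesssim b$ means that $a$ is at most $b$ times a constant depending only on $\rho$. We write $a\asymp b$ if also $b\lesssim a$, and we use the same symbol for quadratic forms.

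The derivation in Ref.\cite{YTT} justifies the ATAPFE when $\bm{H}=\bm{D}^{-1}-\bm{J}$. However, the second-order term of $H_{ii}$ is $\sum_kJ_{ik}^2\sigma_k^2$, which remains of order one even in the Sherrington--Kirkpatrick model. Our argument uses only the off-diagonal part $\bm{S}$, and estimates it without an expansion in $\beta$. We shall prove the following statements for all $n$, $\bm{h}$, and $\bm{J}\in\W_\rho$.
\begin{itemize}
\item[(A)] For every $\rho<1$ there is an exponent $p=p(\rho)\in(2,3]$, with $p=3$ when $\rho\le2/5$, such that for all $\bm{m}$
\begin{align}
|G(\bm{m})-\GA(\bm{m})|+[\bm{\Xi}-\bm{\Gamma}]_2^2\lesssim\ep_p .
\label{eq:A}
\end{align}
\item[(B)] The adaptive TAP equation has a solution. Every solution $\bm{m}$ satisfies
\begin{align}
|\ln Z+\GA(\bm{m})|+|\bm{m}-\bm{m}^*|^2\lesssim\ep_p,
\label{eq:B}
\end{align}
where $\ep_p$ is evaluated at that solution.
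\item[(C)] There is an absolute constant $\rho_0>0$ such that, for $\rho\le\rho_0$, the second terms on the left of Eqs.(\ref{eq:A}) and (\ref{eq:B}) are $\lesssim\ep_4$. Moreover, for $\bm{h}=\bm{m}=\bm{0}$,
\begin{align}
\ln Z+\GA(\bm{0})=\Big[\frac1{12}+o_\rho(1)\Big]\sum_{i\ne j}C_{ij}^4,
\label{eq:C}
\end{align}
where $o_\rho(1)$ denotes a quantity that tends to zero as $\rho\to0$, uniformly in $n$ and $\bm{J}$.
\end{itemize}

\section{Basic Estimates for Susceptibility Matrices}

We use the Hubbard--Stratonovich field, whose log-concavity under the spectral condition was exploited by Bauerschmidt and Bodineau~\cite{BB}. Let $\bm{\theta}:=\bm{\eta}+\bm{K}\bm{x}+\bm{K}^{1/2}\bm{g}$, where $\bm{g}$ is an independent standard Gaussian vector. Given $\bm{\theta}$, the spins are independent, with means $\tau_j:=\tanh\theta_j$ and variances $d_j:=1-\tau_j^2$. The density of $\bm{\theta}$ is proportional to $e^{-U}$, where
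\begin{align*}
U=\frac12(\bm{\theta}-\bm{\eta})^\T\bm{K}^{-1}(\bm{\theta}-\bm{\eta})-\sum_j\ln\cosh\theta_j,\qquad
U''=\bm{K}^{-1}-\bm{\Omega}\succeq\kappa\bm{I},
\end{align*}
with $\bm{\Omega}:=\diag(d_j)$ and $\kappa:=\rho^{-1}-1$. The bound $U''\succeq\kappa\bm{I}$ implies the Poincar\'e inequality $\Var f\le\kappa^{-1}\E|\nabla f|^2$, and $\E e^{f-\E f}\le e^{L^2/(2\kappa)}$ for $L$-Lipschitz $f$~\cite{BGL}. For centered $f$, the Poincar\'e inequality applied to $f$ and $f^2$ gives $\E f^4\le\kappa^{-2}\E|\nabla f|^4+4\kappa^{-1}(\E f^4\,\E|\nabla f|^4)^{1/2}$. Hence
\begin{align}
(\E f^4)^{1/4}\le c\,\kappa^{-1/2}(\E|\nabla f|^4)^{1/4},\qquad c:=(2+\sqrt5)^{1/2}.
\label{eq:L4}
\end{align}

We have $\bm{\chi}=\E\bm{\Omega}+\Cov(\bm{\tau})$ and $\Var\,\tau_j\le\kappa^{-1}\E d_j$. Since $\ln d_j$ is $2$-Lipschitz, we obtain
\begin{align}
(1-\rho)\sigma_j^2\le\E d_j\le\sigma_j^2,\qquad \E d_j^2\le e^{8/\kappa}\sigma_j^4 .
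\label{eq:d}
\end{align}
The matrix $\bm{\Xi}$ is the off-diagonal part of $\bm{D}^{-1}\Cov(\bm{\tau})\bm{D}^{-1}$, which lies between $0$ and $\kappa^{-1}e^{8/\kappa}\bm{I}$ by the Poincar\'e inequality.

For the approximation, write $\bm{C}^{-1}=\bm{\Lambda}-\bm{K}$ with diagonal $\bm{\Lambda}$. Then $\bm{C}\succ\bm{\Lambda}^{-1}$, so that $\Lambda_{ii}\ge\sigma_i^{-2}\ge1$. Therefore
\begin{align}
\bm{\Lambda}^{-1}\prec\bm{C}\preceq(\bm{\Lambda}-\rho\bm{I})^{-1},\qquad \sigma_i^{-2}\le\Lambda_{ii}\le\sigma_i^{-2}+\rho .
\label{eq:Lambda}
\end{align}
The Woodbury identity gives
\begin{align}
\Gamma_{ij}=\frac{\big((\bm{K}^{-1}-\bm{\Lambda}^{-1})^{-1}\big)_{ij}}{\sigma_i^2\Lambda_{ii}\,\sigma_j^2\Lambda_{jj}}\quad(i\ne j),
\label{eq:Wood}
\end{align}
where $\bm{K}^{-1}-\bm{\Lambda}^{-1}\succeq\kappa\bm{I}$. Thus, uniformly in $\bm{m}$,
\begin{align}
\|\bm{\Xi}\|\le\kappa^{-1}e^{8/\kappa},\qquad\|\bm{\Gamma}\|\le\kappa^{-1},\qquad\bm{\chi}\asymp\bm{D}\asymp\bm{C}.
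\label{eq:op}
\end{align}

Any two matrices $\bm{C}_1,\bm{C}_2\asymp\bm{D}$ satisfy
\begin{align}
\|\bm{D}^{-1/2}(\bm{C}_2-\bm{C}_1)\bm{D}^{-1/2}\|_{\mathrm F}^2
&\lesssim\|\bm{C}_1^{-1/2}(\bm{C}_2-\bm{C}_1)\bm{C}_2^{-1/2}\|_{\mathrm F}^2\nn
&=\Tr[(\bm{C}_1^{-1}-\bm{C}_2^{-1})(\bm{C}_2-\bm{C}_1)].
\label{eq:mono}
\end{align}
If their diagonals agree, only off-diagonal elements contribute to the trace. For the pair $\bm{C},\bm{\chi}$, the Cauchy--Schwarz inequality then gives
\begin{align}
[\bm{\Xi}-\bm{\Gamma}]_2\lesssim[\bm{S}]_2 .
\label{eq:stab}
\end{align}

We also need continuity in the interactions at fixed $\bm{m}$: for $\bm{J},\bm{J}+\bm{Y}\in\W_\rho$,
\begin{align}
[\bm{\Gamma}(\bm{J}+\bm{Y})-\bm{\Gamma}(\bm{J})]_2+[\bm{\Xi}(\bm{J}+\bm{Y})-\bm{\Xi}(\bm{J})]_2\lesssim[\bm{Y}]_2 .
\label{eq:Lip}
\end{align}
For $\bm{\Gamma}$, this follows from Eq.(\ref{eq:mono}) in the same way. For $\bm{\Xi}$, note that the first derivative of $\Phi$ in the direction $\bm{Y}$ is $(\bm{\Xi},\bm{Y})/2$. The second derivative is the residual variance of $F:=(\bm{x}-\bm{m})^\T\bm{Y}(\bm{x}-\bm{m})/2$ after linear regression on $\bm{x}$. It thus suffices to show that $\Var F\lesssim[\bm{Y}]_2^2$ on $\W_\rho$. Put $\bm{y}:=\bm{Y}(\bm{\tau}-\bm{m})$. Conditioning on $\bm{\theta}$ and applying the Poincar\'e inequality to the conditional mean, we get
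\begin{align*}
\Var F\le\frac12\sum_{i,j}Y_{ij}^2\,\E[d_id_j]+(1+\kappa^{-1})\sum_j\E[d_jy_j^2].
\end{align*}
By Eqs.(\ref{eq:L4}) and (\ref{eq:d}), $\E[d_id_j]\lesssim\sigma_i^2\sigma_j^2$ and $\E[d_jy_j^2]\le(\E d_j^2\,\E y_j^4)^{1/2}\lesssim\sigma_j^2\sum_kY_{jk}^2\sigma_k^2$. This proves Eq.(\ref{eq:Lip}).

\section{Higher Derivatives of Gibbs Free Energy}\label{sec:deriv}

We next show that $G$ is almost quadratic along displacements that are spread over many spins. We use the Helffer--Sj\"ostrand equation~\cite{HS}, which was applied to third moments of random surfaces in Ref.\cite{CS}, and an interpolation argument of Meyers type~\cite{Meyers}.

Let $\LL:=-\Delta+\nabla U\cdot\nabla$. We call a function of $\bm{\theta}$ regular if it and all its derivatives are bounded. For vector and matrix fields, we define
\begin{align*}
\|\bm{z}\|_q^q:=\E\sum_jd_j|z_j|^q,\qquad \|\bm{X}\|_{(q)}^q:=\E\,\Tr(\bm{X}\bm{X}^\T)^{q/2}.
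\end{align*}
The derivative $d_j'=-2\tau_jd_j$ satisfies $|d_j'|\le2d_j$ and $|d_j'|^2\le d_j\le1$. Hence $\|\diag(d_j'z_j)\|_{(q)}\le\|\bm{z}\|_q$ for $q\ge2$.

Let $\bm{F}$ and $\bm{B}_1,\bm{B}_2\succeq\kappa\bm{I}$ be regular matrix fields. The unique regular solution of $\LL\bm{X}+\bm{B}_1\bm{X}+\bm{X}\bm{B}_2=\bm{F}$ is given by the Feynman--Kac formula
\begin{align*}
\bm{X}(\bm{\theta})=\int_0^\infty\E\big[\bm{M}_1(t)\bm{F}(\bm{\theta}_t)\bm{M}_2(t)^\T\,\big|\,\bm{\theta}_0=\bm{\theta}\big]dt .
\end{align*}
Here $\bm{\theta}_t$ is the diffusion generated by $-\LL$, and $\dot{\bm{M}}_k=-\bm{M}_k\bm{B}_k(\bm{\theta}_t)$ with $\bm{M}_k(0)=\bm{I}$. The solution is regular because the derivatives of $\bm{\theta}_t$ and $\bm{M}_k(t)$ with respect to $\bm{\theta}_0$ decay exponentially. Since $\|\bm{M}_k(t)\|\le e^{-\kappa t}$ and the law of $\bm{\theta}$ is stationary,
\begin{align}
\|\bm{X}\|_{(q)}\le(2\kappa)^{-1}\|\bm{F}\|_{(q)}.
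\label{eq:FK}
\end{align}
Likewise, for a regular vector field $\bm{f}$, the equation $\LL\bm{z}+\bm{B}_1\bm{z}=\bm{f}$ has a unique regular solution, and $\sup|\bm{z}|\le\kappa^{-1}\sup|\bm{f}|$.

To a displacement $\bm{v}\in\mathbb{R}^n$ of the magnetization, we associate
\begin{align*}
\hat{\bm{v}}:=\bm{D}^{-1}\bm{v},\quad\bm{u}:=\bm{H}\bm{v},\quad\ell:=\bm{u}^\T\bm{K}^{-1}(\bm{\theta}-\E\bm{\theta}),\quad\bm{w}:=\nabla\LL^{-1}\ell,\quad\bm{X}:=\nabla\bm{w}.
\end{align*}
The matrix $\bm{X}$ is symmetric, and differentiation gives
\begin{align}
\LL\bm{w}+U''\bm{w}=\bm{K}^{-1}\bm{u},\qquad\LL\bm{X}+U''\bm{X}+\bm{X}U''=\diag(d_j'w_j).
\label{eq:HS}
\end{align}
The identity $\bm{u}=\hat{\bm{v}}-\bm{\Xi}\bm{D}\bm{H}\bm{D}\hat{\bm{v}}$ and Eq.(\ref{eq:op}) show that $|\bm{u}|\lesssim|\hat{\bm{v}}|$. Also, $(\LL+U'')(\bm{w}-\bm{u})=\bm{\Omega}\bm{u}$. Thus
\begin{align}
\sup|\bm{w}|\lesssim|\hat{\bm{v}}|,\qquad\|\bm{X}\|_{(q)}\le(2\kappa)^{-1}\|\bm{w}\|_q\quad(q\ge2).
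\label{eq:wX}
\end{align}
The variable $\ell$ is $\bm{u}^\T(\bm{x}-\bm{m})$ plus an independent Gaussian variable. Integration by parts therefore gives $\bm{v}=\Cov(\bm{x},\ell)=\Cov(\bm{\tau},\ell)=\E[\bm{\Omega}\bm{w}]$.

The key step is to control $\bm{w}$ by this weighted mean. Let $(\Pi\bm{z})_j:=\E[d_jz_j]/\E d_j$ and $\bm{b}:=\Pi\bm{w}$. Then $b_j=v_j/\E d_j$, so that $\|\bm{b}\|_q\asymp[\hat{\bm{v}}]_q$. Since $1-\Pi$ annihilates constant fields, Eq.(\ref{eq:HS}) gives
\begin{align}
\bm{w}=\bm{b}+\mathcal{A}\bm{w},\qquad\mathcal{A}:=(1-\Pi)(\LL+\bm{K}^{-1})^{-1}\bm{\Omega}.
\end{align}
In the norm $\|\cdot\|_2$, the operator $1-\Pi$ is an orthogonal projection. Because $\LL+\bm{K}^{-1}\succeq\rho^{-1}$ and $0\prec\bm{\Omega}\preceq\bm{I}$, we have $\|\mathcal{A}\bm{z}\|_2\le\rho\|\bm{z}\|_2$, and so $\bm{w}=\sum_{k\ge0}\mathcal{A}^k\bm{b}$.

To estimate these terms in $\|\cdot\|_4$, take a regular $\bm{z}$ and put $\bm{y}:=(\LL+\bm{K}^{-1})^{-1}\bm{\Omega}\bm{z}$. The Jacobian matrix $\nabla\bm{y}=\nabla\mathcal{A}\bm{z}$ solves
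\begin{align*}
\LL\nabla\bm{y}+\bm{K}^{-1}\nabla\bm{y}+(\nabla\bm{y})U''=\bm{\Omega}\nabla\bm{z}+\diag(d_j'z_j).
\end{align*}
Further, $\|\mathcal{A}\bm{z}\|_4\le2\|\bm{y}-\E\bm{y}\|_4$ and $\sum_j|\nabla y_j|^4\le\Tr[\nabla\bm{y}(\nabla\bm{y})^\T]^2$. From Eqs.(\ref{eq:FK}) and (\ref{eq:L4}), we obtain
\begin{align*}
\|\nabla\mathcal{A}\bm{z}\|_{(4)}\le\frac{\|\nabla\bm{z}\|_{(4)}+\|\bm{z}\|_4}{2\kappa},\qquad
\|\mathcal{A}\bm{z}\|_4\le2c\,\kappa^{-1/2}\|\nabla\mathcal{A}\bm{z}\|_{(4)}.
\end{align*}
Put $\gamma:=(1+2c\,\kappa^{-1/2})/(2\kappa)$. Starting from $\nabla\bm{b}=0$, induction gives $\|\nabla\mathcal{A}^k\bm{b}\|_{(4)}\le(2\kappa)^{-1}\gamma^{k-1}\|\bm{b}\|_4$, and hence $\|\mathcal{A}^k\bm{b}\|_4\le\gamma^k\|\bm{b}\|_4$, for every constant vector $\bm{b}$. We apply the Riesz--Thorin theorem to the map $\bm{b}\mapsto\mathcal{A}^k\bm{b}$ on constant vectors. For $2\le p\le4$, it gives $\|\mathcal{A}^k\bm{b}\|_p\le2(\rho^{4/p-1}\gamma^{2-4/p})^k\|\bm{b}\|_p$.

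We call $p\in[2,4]$ admissible if $\rho^{4/p-1}\gamma^{2-4/p}<1$. Summing the series, we obtain
\begin{align}
\|\bm{w}\|_p\lesssim[\hat{\bm{v}}]_p\qquad\text{for each fixed admissible }p.
\label{eq:Meyers}
\end{align}
For every $\rho<1$, all $p$ sufficiently close to $2$ are admissible. At $\rho=2/5$ we have $\gamma<1.46$ and $\rho\gamma^2<1$, so $p=3$ is admissible. At $\rho=1/3$ we have $\gamma<0.98$, so $p=4$ is admissible. Admissibility persists when $\rho$ is decreased or slightly increased.

We now express the derivatives of $G$ through $\bm{w}$, by a change of variables of the kind used for random matrices in Ref.\cite{Johansson}. Define
\begin{align*}
\delta(\bm{z})&:=\bm{z}^\T\nabla U-\mathrm{div}\,\bm{z},\qquad
Q:=2\bm{u}^\T\bm{K}^{-1}\bm{w}-\bm{w}^\T U''\bm{w}-\Tr\bm{X}^2,\\
T(\bm{z})&:=\sum_jd_j'w_j^2z_j+2\Tr(\bm{X}^2\nabla\bm{z}).
\end{align*}
For regular $\bm{z}$ and small $t,r$, the map $\bm{\theta}\mapsto\bm{\theta}+\bm{y}$ with $\bm{y}=t\bm{w}+r\bm{z}$ is a diffeomorphism. Thus
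\begin{align}
\E e^{t\ell}=\E\exp\big[t\ell+t\bm{u}^\T\bm{K}^{-1}\bm{y}-U(\bm{\theta}+\bm{y})+U(\bm{\theta})+\ln\det(\bm{I}+\nabla\bm{y})\big].
\label{eq:cv}
\end{align}
At $r=0$, the term linear in $t$ cancels because $\delta(\bm{w})=\ell$. The exponent is then, uniformly in $\bm{\theta}$,
\begin{align*}
\frac{t^2}2Q+\frac{t^3}6T(\bm{w})+\frac{t^4}{24}\Big[\sum_jd_j''w_j^4-6\Tr\bm{X}^4\Big]+O(t^5).
\end{align*}
This gives the third and fourth cumulants of $\ell$, which equal those of $\bm{u}^\T\bm{x}$. Differentiating the Legendre transform in Eq.(\ref{eq:G}), we obtain
\begin{align}
G'''[\bm{v},\bm{v},\bm{v}]&=-\E\Big[\sum_jd_j'w_j^3+2\Tr\bm{X}^3\Big],
\label{eq:G3}\\
G''''[\bm{v},\bm{v},\bm{v},\bm{v}]&=-\E\Big[\sum_jd_j''w_j^4-6\Tr\bm{X}^4\Big]-3\Var\,Q+3\big|\bm{\chi}^{1/2}G'''[\bm{v},\bm{v},\cdot]\big|^2 .
\label{eq:G4}
\end{align}

The coefficient of $rt^2$ in Eq.(\ref{eq:cv}) must vanish, so that $\E[Q\delta(\bm{z})]=\E T(\bm{z})$. Choose $\bm{z}=\nabla\LL^{-1}(Q-\E Q)$, which solves $(\LL+U'')\bm{z}=\nabla Q$. Then $\Var\,Q=\E T(\bm{z})$, while integration by parts gives $\Var\,Q=\E[\bm{z}^\T U''\bm{z}+\|\nabla\bm{z}\|_{\mathrm F}^2]$. The Cauchy--Schwarz inequality yields
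\begin{align}
\Var\,Q\le\kappa^{-1}\|\bm{w}\|_4^4+4\|\bm{X}\|_{(4)}^4 .
\label{eq:VarQ}
\end{align}

Finally, we polarize Eq.(\ref{eq:G3}). H\"older's inequality and Eq.(\ref{eq:wX}) give $|G'''[\bm{v}_1,\bm{v}_2,\bm{v}_3]|\lesssim\prod_k\|\bm{w}_k\|_{q_k}$ for $(q_1,q_2,q_3)=(3,3,3)$ and $(4,4,2)$. If $|\hat{\bm{v}}|\lesssim1$, then $\bm{w}$ is bounded, and $\|\bm{w}\|_q^q\lesssim\|\bm{w}\|_p^p$ for $p\le q\le4$. For admissible $p$ and $|\hat{\bm{v}}_k|\lesssim1$, Eq.(\ref{eq:Meyers}) therefore leads to
\begin{align}
|G'''[\bm{v}_1,\bm{v}_2,\bm{v}_3]|&\lesssim[\hat{\bm{v}}_1]_p^p+[\hat{\bm{v}}_2]_p^p+[\hat{\bm{v}}_3]_p^p&&(p\le3),
\label{eq:T1}\\
\big|\bm{D}^{1/2}G'''[\bm{v}_1,\bm{v}_2,\cdot]\big|^2&\lesssim[\hat{\bm{v}}_1]_p^p+[\hat{\bm{v}}_2]_p^p&&(p\le4).
\label{eq:T2}
\end{align}
In Eq.(\ref{eq:T2}), we took the supremum over $\bm{v}_3$ with $[\hat{\bm{v}}_3]_2=|\bm{D}^{-1/2}\bm{v}_3|\le1$.

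\section{Cavity Form of Hessian Matrix and Error of Adaptive TAP Free Energy}

Fix an admissible $p\in(2,3]$, with $p=3$ if $\rho\le2/5$. Fix a spin $i$, and denote the deletion of component $i$ by the subscript $-i$. Let $\bm{J}_i$ and $\bm{S}_i$ be the $i$-th columns of $\bm{J}$ and $\bm{S}$ without their diagonal elements, and put $a_j:=\chi_{ji}/\sigma_i^2$ for $j\ne i$. Then $\hat a_j=\Xi_{ji}$ and $|\hat{\bm{a}}|\lesssim1$. Since $x_i$ is binary, the conditional means of $\bm{x}_{-i}$ given $x_i=\pm1$ are the endpoints of the segment
\begin{align*}
\bm{m}(s):=\bm{m}_{-i}+(s-m_i)\bm{a},\qquad-1\le s\le1 .
\end{align*}
They are the magnetizations of the cavity model, in which spin $i$ is deleted, under the fields $\bm{\eta}_{-i}\pm\bm{J}_i$.

When the fields of the cavity model move with velocity $\bm{J}_i$, the quantity $\tanh^{-1}m_j$ moves with velocity $((\bm{I}+\bm{\Xi}\bm{D})\bm{J}_i)_j$, where $\bm{\Xi}$ and $\bm{D}$ refer to that model. This is bounded by Eq.(\ref{eq:op}) and $|\bm{J}_i|\le1$. Consequently, $1-m_j(s)^2\asymp\sigma_j^2$ on the segment. We may thus use Eqs.(\ref{eq:T1}) and (\ref{eq:T2}) along it with the original weights.

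Let $G^{(i)}$ be the Gibbs free energy of the cavity model with $\bm{h}=\bm{0}$, and let $\bm{H}_s$ be its Hessian matrix at $\bm{m}(s)$. From $\nabla G^{(i)}(\bm{m}(\pm1))=\bm{\eta}_{-i}\pm\bm{J}_i$, we get $\bm{J}_i=\frac12\int_{-1}^1\bm{H}_s\bm{a}\,ds$. With $P_\pm:=(1\pm m_i)/2$, the Schur complement of $\chi_{ii}$ in $\bm{\chi}$ is the mean conditional covariance $P_+\bm{H}_1^{-1}+P_-\bm{H}_{-1}^{-1}$. Block inversion gives
\begin{align*}
(H_{ji})_{j\ne i}=-(P_+\bm{H}_1^{-1}+P_-\bm{H}_{-1}^{-1})^{-1}\bm{a}=-\bm{H}_1\bm{N}^{-1}\bm{H}_{-1}\bm{a},
\end{align*}
where $\bm{N}:=P_-\bm{H}_1+P_+\bm{H}_{-1}$. Put $\bm{E}:=\bm{H}_1-\bm{H}_{-1}$. Substituting $\bm{H}_1=\bm{N}+P_+\bm{E}$ and $\bm{H}_{-1}=\bm{N}-P_-\bm{E}$, we obtain the exact expression
\begin{align}
\bm{S}_i=\frac12\int_{-1}^1(\bm{H}_s-P_+\bm{H}_1-P_-\bm{H}_{-1})\bm{a}\,ds+P_+P_-\bm{E}\bm{N}^{-1}\bm{E}\bm{a}.
\label{eq:cavity}
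\end{align}

Every difference $\bm{H}_s-\bm{H}_{s'}$ is an integral of $(G^{(i)})'''[\bm{a},\cdot,\cdot]$. Moreover, $\bm{N}^{-1}\asymp\bm{D}_{-i}$ and $\|\bm{D}_{-i}^{1/2}\bm{E}\bm{D}_{-i}^{1/2}\|\lesssim1$. For $|\hat{\bm{v}}|\lesssim1$, we apply Eq.(\ref{eq:T1}) to the first term of Eq.(\ref{eq:cavity}) and Eq.(\ref{eq:T2}) to the second, and find $|\bm{v}^\T\bm{S}_i|\lesssim[\hat{\bm{a}}]_p^p+[\hat{\bm{v}}]_p^p$. If $\rho\le1/3$, Eq.(\ref{eq:T2}) with exponent $4$ also gives $|\bm{D}_{-i}^{1/2}\bm{S}_i|^2\lesssim[\hat{\bm{a}}]_4^4$. Multiplying by $\sigma_i^2$ and summing over $i$, we obtain
\begin{align}
|(\bm{M},\bm{S})|&\lesssim[\bm{\Xi}]_p^p+[\bm{M}]_p^p&&\text{if }\|\bm{M}\|\lesssim1,
\label{eq:S1}\\
[\bm{S}]_2^2&\lesssim[\bm{\Xi}]_4^4&&\text{if }\rho\le1/3 .
\label{eq:S2}
\end{align}

These estimates contain the unknown matrix $\bm{\Xi}$. We eliminate it by an interpolation at fixed $\bm{m}$. The remainder $R(\bm{J}):=\GA-G=\Phi(\bm{J})-\Psi(\bm{J})$ has the derivative
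\begin{align}
dR[\bm{Y}]=\frac12\Tr[\bm{Y}(\bm{\chi}-\bm{C})]=\frac12(\bm{\Xi}-\bm{\Gamma},\bm{Y}),
\label{eq:dR}
\end{align}
and both $R$ and $dR$ vanish at $\bm{J}=0$. We interpolate linearly in the predicted correlations. For $0\le t\le1$, let
\begin{align*}
\bm{C}_t:=\bm{D}+t\bm{D}\bm{\Gamma}\bm{D},\qquad\bm{K}_t:=\bm{\Lambda}-\bm{C}_t^{-1},
\end{align*}
where $\bm{\Gamma}$ and $\bm{\Lambda}$ belong to the given $\bm{J}$. Let $\bm{J}(t)$ be the off-diagonal part of $\bm{K}_t$. The bounds on $\bm{C}$ in Eq.(\ref{eq:Lambda}) are diagonal matrices, so they also hold for $\bm{D}$ and for $\bm{C}_t$. Hence $0\prec\bm{K}_t\preceq\rho\bm{I}$, and $\bm{J}(t)$ is a path in $\W_\rho$ from $0$ to $\bm{J}$. The maximizer in Eq.(\ref{eq:Psi}) for $\bm{J}(t)$ is $\bm{C}_t$, so that $\bm{\Gamma}(\bm{J}(t))=t\bm{\Gamma}$. Define the continuous function
\begin{align*}
\nu(t):=[\bm{\Xi}(\bm{J}(t))-t\bm{\Gamma}]_2^2 .
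\end{align*}

Choose $\delta_0>0$ such that $\rho':=\rho+2\delta_0<1$ and $p$ is admissible for $\rho'$. Let $\bm{Y}$ be any symmetric matrix with zero diagonal and $\|\bm{Y}\|\le\delta_0$. The shifted path $\bm{J}(t)+\bm{Y}$ lies in $\W_{\rho'}$, so all the preceding estimates apply to it. We mark its matrices by a tilde. Since $\tilde{\bm{\chi}}-\tilde{\bm{C}}$ has zero diagonal, we may replace $\dot{\bm{J}}(t)$ by $\dot{\bm{K}}_t=\bm{C}_t^{-1}\bm{D}\bm{\Gamma}\bm{D}\bm{C}_t^{-1}$ in Eq.(\ref{eq:dR}). This gives
\begin{align*}
\frac{d}{dt}R(\bm{J}(t)+\bm{Y})=\frac12\Tr\big[\bm{D}\bm{\Gamma}\bm{D}\,(\bm{C}_t^{-1}\tilde{\bm{\chi}})(\tilde{\bm{C}}^{-1}-\tilde{\bm{\chi}}^{-1})(\tilde{\bm{C}}\bm{C}_t^{-1})\big].
\end{align*}
By Eqs.(\ref{eq:op}) and (\ref{eq:Lip}), each of the matrices
\begin{align*}
\bm{D}^{1/2}(\bm{C}_t^{-1}\tilde{\bm{\chi}}-\bm{I})\bm{D}^{-1/2},\quad
\bm{D}^{1/2}(\tilde{\bm{C}}^{-1}-\tilde{\bm{\chi}}^{-1})\bm{D}^{1/2},\quad
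\bm{D}^{-1/2}(\tilde{\bm{C}}\bm{C}_t^{-1}-\bm{I})\bm{D}^{1/2}
\end{align*}
has bounded operator norm and squared Frobenius norm $\lesssim\nu(t)+[\bm{Y}]_2^2$. The off-diagonal part of $\tilde{\bm{C}}^{-1}-\tilde{\bm{\chi}}^{-1}$ is $-\tilde{\bm{S}}$. Its diagonal does not contribute to the leading term, because $\Gamma_{ii}=0$. Therefore
\begin{align}
\Big|\frac{d}{dt}R(\bm{J}(t)+\bm{Y})+\frac12(\bm{\Gamma},\tilde{\bm{S}})\Big|\lesssim\nu(t)+[\bm{Y}]_2^2 .
\label{eq:flow}
\end{align}

The elements of $\tilde{\bm{\Xi}}-t\bm{\Gamma}$ are bounded and $p>2$, so that $[\tilde{\bm{\Xi}}]_p^p\lesssim\ep_p+\nu(t)+[\bm{Y}]_2^2$. Also, $|R(\bm{Y})|\lesssim[\bm{Y}]_2^2$ by Eq.(\ref{eq:Lip}). Inserting Eq.(\ref{eq:S1}) into Eq.(\ref{eq:flow}) and integrating, we obtain
\begin{align}
|R(\bm{J}(t)+\bm{Y})|\lesssim\ep_p+\int_0^t\nu(s)ds+[\bm{Y}]_2^2 .
\label{eq:tube}
\end{align}
Because this holds for all small shifts, it also bounds the gradient of $R$. Fix $t$ and take $\bm{Y}=\zeta[\bm{\Xi}(\bm{J}(t))-t\bm{\Gamma}]$, which is allowed for small $\zeta>0$ by Eq.(\ref{eq:op}). From Eqs.(\ref{eq:Lip}), (\ref{eq:dR}), and (\ref{eq:tube}), there is a constant $c_1=c_1(\rho)$ such that
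\begin{align*}
\Big(\frac\zeta2-c_1\zeta^2\Big)\nu(t)\le R(\bm{J}(t)+\bm{Y})-R(\bm{J}(t))\le c_1\Big[\ep_p+\int_0^t\nu(s)ds+\zeta^2\nu(t)\Big].
\end{align*}
For sufficiently small $\zeta=\zeta(\rho)$, this gives $\nu(t)\lesssim\ep_p+\int_0^t\nu(s)ds$. Gronwall's inequality yields $\nu(t)\lesssim\ep_p$ on $[0,1]$. Setting $t=1$ and $\bm{Y}=0$ in Eq.(\ref{eq:tube}), we arrive at statement (A).

We turn to the adaptive TAP equation. The reaction coefficient $(\bm{J}\bm{C})_{ii}/\sigma_i^2=\sum_jJ_{ij}\sigma_j^2\Gamma_{ij}$ is continuous and bounded in $\bm{m}$. Brouwer's theorem, applied on a compact subcube of $(-1,1)^n$, therefore gives a solution.

To compare Eq.(\ref{eq:gradA}) with the true gradient, put $f(s):=G^{(i)}(\bm{m}(s))$. The logarithms of the two cavity partition functions are $(\bm{\eta}_{-i}\pm\bm{J}_i)^\T\bm{m}(\pm1)-f(\pm1)$, and $f'(\pm1)=(\bm{\eta}_{-i}\pm\bm{J}_i)^\T\bm{a}$. Evaluating $\frac12\ln(P_+/P_-)$, we find
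\begin{align*}
\tanh^{-1}m_i&=\eta_i+(\bm{J}\bm{m})_i-m_i\bm{J}_i^\T\bm{a}+e_i,\\
e_i&:=\frac12\Big[f'(1)+f'(-1)-\int_{-1}^1f'(s)ds\Big].
\end{align*}
The term $e_i$ is an error of the trapezoidal rule, so $|e_i|\le\sup|f'''|\lesssim[\hat{\bm{a}}]_p^p$ by Eq.(\ref{eq:T1}). Since $\partial G/\partial m_i=\eta_i-h_i$, we have
\begin{align}
r_i:=\frac{\partial(G-\GA)}{\partial m_i}=m_i\sum_jJ_{ij}\sigma_j^2(\Xi_{ij}-\Gamma_{ij})-e_i .
\label{eq:r}
\end{align}
Thus $|r_i|\lesssim1$, and statement (A) gives $[\bm{r}]_2^2\lesssim[\bm{\Xi}-\bm{\Gamma}]_2^2+[\bm{\Xi}]_p^p\lesssim\ep_p$.

At a solution $\bm{m}$, we have $\nabla G(\bm{m})=\bm{r}$. By Eq.(\ref{eq:op}), $G-c_2G_0$ is convex for some $c_2=c_2(\rho)>0$. Hence $G(\bm{m}')-G(\bm{m})$ is at least $\bm{r}^\T(\bm{m}'-\bm{m})$ plus $c_2$ times the Kullback--Leibler divergence of the product distribution with mean $\bm{m}'$ from that with mean $\bm{m}$. Minimizing this lower bound over $\bm{m}'$, and also using $\bm{H}\succeq c_2\bm{I}$, we obtain
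\begin{align}
\frac{c_2}2|\bm{m}-\bm{m}^*|^2\le G(\bm{m})+\ln Z\le c_2\sum_i\ln\E e^{-r_i(x_i-m_i)/c_2}\lesssim[\bm{r}]_2^2 .
\label{eq:gap}
\end{align}
Together with statement (A), this proves statement (B).

\section{Leading Correction to Adaptive TAP Free Energy}

In this section $\rho\le1/3$. We use the constants belonging to $\rho=1/3$, which are absolute. Equations (\ref{eq:stab}) and (\ref{eq:S2}) give
\begin{align*}
[\bm{\Xi}-\bm{\Gamma}]_2^2\lesssim[\bm{\Xi}]_4^4\lesssim\ep_4+\|\bm{\Xi}-\bm{\Gamma}\|^2[\bm{\Xi}-\bm{\Gamma}]_2^2 .
\end{align*}
By Eq.(\ref{eq:op}), $\|\bm{\Xi}-\bm{\Gamma}\|=o_\rho(1)$. For $\rho\le\rho_0$ the last term can thus be absorbed, and $[\bm{\Xi}-\bm{\Gamma}]_2^2+[\bm{\Xi}]_4^4\lesssim\ep_4$. In Eq.(\ref{eq:r}), we have $e_i^2\lesssim[\hat{\bm{a}}]_3^6\le[\hat{\bm{a}}]_2^2[\hat{\bm{a}}]_4^4\lesssim[\hat{\bm{a}}]_4^4$. Hence $[\bm{r}]_2^2\lesssim\ep_4$, and Eq.(\ref{eq:gap}) completes the first part of statement (C).

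Now let $\bm{h}=\bm{m}=\bm{0}$. The cavity segment is $\bm{m}(s)=s\bm{a}$, with $|\bm{a}|\le\|\bm{\Xi}\|=o_\rho(1)$. Put $\alpha:=\sum_ja_j^4$, and apply Sect.\ref{sec:deriv} to the cavity model at $\bm{m}(s)$ with $\bm{v}=\bm{a}$. Equation (\ref{eq:d}) gives $\E\tau_j^2=1-\E d_j=o_\rho(1)$, and so $b_j=[1+o_\rho(1)]a_j$. Moreover, $\|\bm{w}-\bm{b}\|_4\le\gamma(1-\gamma)^{-1}\|\bm{b}\|_4$ with $\gamma=o_\rho(1)$. By the triangle inequality,
\begin{align*}
\|\bm{w}\|_4^4=[1+o_\rho(1)]\alpha,\qquad\E\sum_jd_j\tau_j^2w_j^4=o_\rho(1)\alpha .
\end{align*}
Equations (\ref{eq:wX}) and (\ref{eq:VarQ}) show that $\|\bm{X}\|_{(4)}^4$ and $\Var\,Q$ are also $o_\rho(1)\alpha$.

We insert $d_j'=-2\tau_jd_j$ into the polarized form of Eq.(\ref{eq:G3}), and use the Cauchy--Schwarz inequality and Eq.(\ref{eq:Meyers}) with exponent $2$. We then insert $d_j''=d_j(6\tau_j^2-2)$ into Eq.(\ref{eq:G4}). These two steps give
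\begin{align}
\big|(G^{(i)})'''[\bm{a},\bm{a},\cdot]\big|^2=o_\rho(1)\alpha,\qquad f''''(s)=[2+o_\rho(1)]\alpha .
\end{align}
By spin-flip symmetry, $\bm{H}_s=\bm{H}_{-s}$ and $f$ is even. Thus $\bm{E}=0$ in Eq.(\ref{eq:cavity}), and
\begin{align*}
|\bm{S}_i|^2=o_\rho(1)\alpha,\qquad
\bm{a}^\T\bm{S}_i=\frac12\int_{-1}^1[f''(s)-f''(1)]ds=-\Big[\frac23+o_\rho(1)\Big]\alpha .
\end{align*}
Summing over $i$ and using Eq.(\ref{eq:stab}), we obtain
\begin{align*}
(\bm{\Xi},\bm{S})=-\Big[\frac23+o_\rho(1)\Big][\bm{\Xi}]_4^4,\qquad
[\bm{\Xi}-\bm{\Gamma}]_4^4\lesssim[\bm{\Xi}-\bm{\Gamma}]_2^2\lesssim[\bm{S}]_2^2=o_\rho(1)[\bm{\Xi}]_4^4 .
\end{align*}
It follows that $[\bm{\Xi}]_4^4=[1+o_\rho(1)]\ep_4$ and $(\bm{\Gamma},\bm{S})=-[2/3+o_\rho(1)]\ep_4$.

We apply these relations to $\bm{J}(t)$, for which $\bm{\Gamma}$ is replaced by $t\bm{\Gamma}$. Equation (\ref{eq:flow}) with $\bm{Y}=0$ becomes $dR(\bm{J}(t))/dt=[1/3+o_\rho(1)]t^3\ep_4$. Integrating over $t$ and using $\ln Z=-G(\bm{0})$, we arrive at Eq.(\ref{eq:C}). This proves statement (C).

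The term $\frac1{12}\sum_{i\ne j}C_{ij}^4$ is the first term of the formal series in Ref.\cite{OPW}. Equation (\ref{eq:C}) shows that it dominates the entire error, uniformly in $n$ and $\bm{J}$. In particular, after decreasing $\rho_0$ if necessary, the zero-field ATAPFE of a sequence in $\W_{\rho_0}$ has error $o(n)$ \emph{if and only if} $\sum_{i\ne j}C_{ij}^4=o(n)$.

\section{Application to Deterministic and Random Interactions}

By Eq.(\ref{eq:op}), $\ep_p\lesssim n\max_{i,j}|\Gamma_{ij}|^{p-2}$. Thus the error per spin vanishes whenever the predicted correlations are individually small. The exponent $3$ for the free energy and the exponent $4$ for the susceptibility cannot be raised. Indeed, for two spins with interaction $J$, a direct expansion gives
\begin{align*}
\Gamma_{12}=J+O(J^3),\quad R=\tfrac23m_1m_2\sigma_1^2\sigma_2^2J^3+O(J^4),\quad\Xi_{12}-\Gamma_{12}=2m_1m_2J^2+O(J^3).
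\end{align*}

As a deterministic example, let $\bm{J}$ be the off-diagonal part of $\beta\bm{A}$, where $\beta<1/2$ and $\bm{A}$ is a symmetric orthogonal matrix with elements $O(n^{-1/2})$. This includes the sine model~\cite{MPR} and normalized symmetric Hadamard matrices. Suppose that all $\sigma_i$ equal $\sigma$, and put
\begin{align*}
\lambda:=\frac{1+\sqrt{1+4\beta^2\sigma^4}}2,\qquad
\bm{C}^\circ:=\sigma^2(\lambda\bm{I}-\beta\sigma^2\bm{A})^{-1}=\sigma^2\Big(\bm{I}+\frac{\beta\sigma^2}\lambda\bm{A}\Big).
\end{align*}
The inverses of $\bm{C}$ and $\bm{C}^\circ$ differ by a diagonal matrix, so only the diagonal of $\bm{C}-\bm{C}^\circ$ enters the trace in Eq.(\ref{eq:mono}). Hence $\sigma^{-2}\|\bm{C}-\bm{C}^\circ\|_{\mathrm F}\lesssim(\sum_iA_{ii}^2)^{1/2}=O(1)$, and $\ep_q=O(n^{2-q/2})$ for $2\le q\le4$.

At zero field, the error in $\ln Z$ is therefore $O(n^{2-p/2})$ for $\beta<1/2$, $O(\sqrt n)$ for $\beta<1/5$, and $O(1)$ for $\beta<\rho_0/2$. These rates sharpen the $o(n)$ accuracy of a limit theorem such as that of Ref.\cite{FMWW}. For a normalized symmetric conference matrix, which has zero diagonal and off-diagonal elements $\pm(n-1)^{-1/2}$, we have $\bm{C}=\bm{C}^\circ$. Equation (\ref{eq:C}) then reads
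\begin{align*}
\ln Z=n\Big[\ln2+\frac{\lambda-1}2-\frac{\ln\lambda}4\Big]+\Big[\frac1{12}+o(1)\Big]\frac{n\beta^4}{n-1}
\end{align*}
as $\beta\to0$, uniformly in $n$. The extensive term is that of the random orthogonal model~\cite{MPR}.

A uniform field is also covered when $\bm{A}$ is invariant under a transitive group of permutations, as are the tensor powers of the $4\times4$ matrix with elements $1/2-\delta_{i,j}$. In this case, the intermediate value theorem gives a uniform solution of the adaptive TAP equation. Statement (B) determines $\ln Z$ within $O(n^{2-p/2})$, with no random signs.

As a random example, let $\bm{K}=\bm{O}^\T\bm{K}_0\bm{O}$, where $0\prec\bm{K}_0\preceq\rho\bm{I}$ is fixed and $\bm{O}$ is uniform on $SO(n)$, $n\ge3$. For diagonal $\bm{L}$ with elements in $[0,1]$, put $\bm{B}:=(\bm{K}^{-1}-\bm{L})^{-1}=(\bm{I}-\bm{K}\bm{L})^{-1}\bm{K}$. This matrix is Lipschitz in $\bm{O}$ and $\bm{L}$ for the Frobenius norm, with a constant $\lesssim1$. Reversing the signs of two columns of $\bm{O}$ shows that $B_{ij}$ has mean zero for $i\ne j$.

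A $1$-Lipschitz function on $SO(n)$ deviates from its mean by more than $t$ with probability at most $2e^{-c_3nt^2}$, for an absolute constant $c_3>0$~\cite{Meckes}. Applied to each element, this shows that $(\sum_{i\ne j}|B_{ij}|^p)^{1/p}$ has mean $\lesssim n^{2/p-1/2}$. We apply it again to this norm, with $t$ a large multiple of $\sqrt{\ln n}\lesssim n^{2/p-1/2}$, and take a union bound over a grid of mesh $n^{-1/2}$ for the elements of $\bm{L}$. By Eq.(\ref{eq:Wood}) and statement (A), with probability at least $1-e^{-n}$,
\begin{align}
\sup_{\bm{m}}|G(\bm{m})-\GA(\bm{m})|\lesssim\sup_{\bm{m}}\ep_p\lesssim n^{2-p/2}.
\end{align}
On the same event, Eq.(\ref{eq:B}) holds with this rate for all external fields simultaneously, including fields that depend on the interactions.

\section{Conclusion}

We have shown that, under the spectral width condition, the error of the ATAPFE is bounded in terms of the correlations that the approximation itself predicts. The bound holds for each finite model and at every magnetization, and it extends to the susceptibilities and to every solution of the adaptive TAP equation. At zero field and sufficiently high temperature, the error is determined up to a factor close to one.

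Several limitations remain. Our exponent $p$ tends to $2$ as $\rho\to1$, and we do not know whether $p=3$ holds for all $\rho<1$. The prefactors and $\rho_0$ have not been evaluated. For the Sherrington--Kirkpatrick model, the spectral condition means $\beta<1/4$, whereas methods that use the randomness reach lower temperatures~\cite{DLSS}. Finally, the cavity expression in Eq.(\ref{eq:cavity}) relies on binary spins, so the multivalued case raised in Ref.\cite{YTT} is not treated here.

\end{document}
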